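\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\di}{{\rm d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\e}{{\rm e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\spt{{\cal S}}
\def\wspt{{\widehat{\cal S}}}
\def\wT{{\widehat T}}
\def\wH{{\widehat H}}
\def\wP{{\widehat P}}
\def\wQ{{\widehat Q}}
\def\wX{{\widehat X}}
\def\wG{{\widehat G}}
\def\wF{{\widehat F}}
\def\wR{{\widehat R}}
\def\wU{{\widehat\Upsilon}}
\def\wrho{{\widehat\rho}}
\def\bp{{\bf p}}
\def\bk{{\bf k}}
\def\bJ{{\bf J}}

\begin{document}

\title{Which spin tensors can describe a polarized relativistic fluid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local equilibrium state of a polarized relativistic fluid is known to depend on the choice of
the spin tensor. This dependence is determined here for all local pseudo-gauges of a free massive
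field of any spin. For a homogeneous fluid, and to all orders in the spin potential, there are only
two possibilities. If the constrained total spin is conserved, it is a multiple of one and the same
operator, so that the polarized state is unique. If it is not conserved, as for the canonical spin
tensor, the density operator does not exist and the spin constraint has no effect on entropy
maximization. The latter conclusion extends to interacting theories with a divergent vacuum spin
susceptibility. At first order in the gradients, the spin density matrix depends on a bilinear spin
tensor through only two real numbers. Both are fixed by requiring that the spin tensor carries the
spin of a particle at rest and that a fluid at rest can be polarized at finite energy.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The polarization of $\Lambda$ hyperons observed in heavy-ion collisions \cite{STAR} is usually
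calculated by assuming local thermodynamic equilibrium \cite{becaspin}, and it has prompted
extensions of hydrodynamics in which spin is an independent variable \cite{flork}. Becattini,
Florkowski and Speranza \cite{BFS} showed that the local equilibrium density operator, and hence
the predicted polarization, changes under pseudo-gauge transformations \cite{hehl} of the
stress-energy and spin tensors. Their main example is a fluid at rest whose particles and
antiparticles are polarized in the same direction. The Belinfante tensor cannot describe it, and they
proposed to use a spin tensor, such as the canonical one, coupled to a spin potential $\Omega$.
They left open which spin tensor should be used, and suggested that only experiment could decide.

The dependence has since been calculated for particular tensors. Buzzegoli \cite{buzz} obtained
the first-order polarization of Dirac fermions in the canonical, Hilgevoord--Wouthuysen (HW)
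\cite{HW} and de Groot--van Leeuwen--van Weert (GLW) \cite{GLW} pseudo-gauges. There are
extensions to spin 3/2 \cite{RS} and to quadratic response \cite{olzi}, and an exact boost-invariant
solution with a canonical spin potential \cite{palermo}. The transformations which leave a given
density operator unchanged were characterized abstractly in Ref.~\cite{tian}. As to the choice
itself, the canonical tensor has been favoured on algebraic \cite{dey} and dynamical
\cite{buzzpal} grounds, and the HW tensor because its integral is covariant \cite{review}. Becattini
and Hoyos \cite{BH,hoyos} removed the ambiguity by postulating invariance, or by admitting only the
currents of genuine symmetries. Their operator has no independent spin potential, and the
description of a strongly polarized fluid is left ambiguous in Ref.~\cite{hoyos}.

In this paper we treat all local pseudo-gauges of a free massive field of any spin at once, with any
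number of derivatives and any polynomial degree. Our conclusions are the following.
\begin{enumerate}
\item In a homogeneous fluid, the total spin coupled to $\Omega$ is either conserved or has an
infinite vacuum susceptibility. If it is conserved, it is a multiple of the Frenkel spin operator
(\ref{frenkel}), whatever the pseudo-gauge. Otherwise the exponent of the density operator is
unbounded, however small $\Omega$ is.
\item In the second case the spin constraint is ineffective: it changes neither the supremum of the
entropy nor the limit of the maximizing states. Hence entropy maximization leads, in every
pseudo-gauge, to the single family of states (\ref{unique}). For the Dirac field, the canonical and
Belinfante tensors lead to the same unpolarized state.
\item At first order in the gradients, two bilinear pseudo-gauges predict the same spin density
matrix if and only if two real constants $c_1,c_2$ agree. A tensor which carries the spin of a
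particle at rest has $c_1=1$, and one which can polarize a fluid at rest at finite energy has $c_2=0$.
\end{enumerate}
The first two statements are exact. The states (\ref{unique}) are already in use in spin
hydrodynamics \cite{kar,spinone}; what is new is that no local pseudo-gauge gives anything else.

The paper is organized as follows. Section~\ref{pseudo} defines the class of pseudo-gauges and the
two constants. The three statements are derived in Secs.~\ref{leq}, \ref{entropy} and \ref{polar},
respectively, and Sec.~\ref{conclu} contains the conclusions.

\medskip
{\it Notation:} We set $\hbar=c=k_{\rm B}=1$, $g^{\mu\nu}={\rm diag}(1,-1,-1,-1)$ and
$\varepsilon^{0123}=1$; $\epsilon_{ikl}$ is the three-dimensional symbol with $\epsilon_{123}=1$.
Operators other than creation and destruction operators carry a hat. In distribution functions the
upper sign refers to fermions, and $E=\sqrt{\bp^2+m^2}$.

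\section{Local pseudo-gauges}
\label{pseudo}

Consider a free charged field $\widehat\psi$ of mass $m>0$ and spin $j>0$, in the usual tensor or
tensor-spinor representation (Dirac, Proca, Rarita--Schwinger and so on). Every pair of tensors
related to the Belinfante tensor $\wT_B$ by a pseudo-gauge transformation is determined by its spin
tensor $\wspt^{\lambda,\mu\nu}=-\wspt^{\lambda,\nu\mu}$:
\be\label{pg}
 \wT^{\mu\nu}=\wT_B^{\mu\nu}-\frac12\partial_\lambda
 \left(\wspt^{\lambda,\mu\nu}-\wspt^{\mu,\lambda\nu}-\wspt^{\nu,\lambda\mu}\right).
\ee
We call the pseudo-gauge {\em local} if $\wspt$ is a Hermitian, neutral, normal-ordered polynomial in
the fields and their derivatives, with constant coefficients, which is a Lorentz tensor and transforms
under $C$, $P$ and $T$ like the angular momentum current. In particular, for the antiunitary operator
$\Theta=PT$,
\be\label{odd}
 \Theta\,\wspt^{\lambda,\mu\nu}(x)\,\Theta^{-1}=-\wspt^{\lambda,\mu\nu}(-x).
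\ee
We call it {\em bilinear} if the polynomial is quadratic.\footnote{One may also add to $\wspt$, at
fixed $\wT$, a term $\partial_\sigma\widehat Z^{\sigma\lambda,\mu\nu}$ with $\widehat Z$ antisymmetric
in $\sigma\lambda$. This changes neither the total spin nor the forward matrix elements, so it does
not affect our results.}

The forward matrix elements of $\wspt$ follow from a multipole analysis, as is customary for
hadronic currents \cite{multipole}. Let $|p,\sigma\rangle$ be obtained from the states at rest by the
pure boost $L(p)$, with $\langle p,\sigma|p',\sigma'\rangle=2E(2\pi)^3\delta^3(\bp-\bp')
\delta_{\sigma\sigma'}$, and let $\bJ$ be the spin-$j$ matrices. At rest, parity leaves only the
components $\spt^{0,ik}$ and $\spt^{i,0k}$. By the Wigner--Eckart theorem, each is a real combination
of $\delta_{ik}$, $\epsilon_{ikl}J_l$ and $\{J_i,J_k\}$. Since $\Theta$ reverses $\bJ$,
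Eq.~(\ref{odd}) allows only the second of these. Thus there are two real constants such that, at
rest,
\be\label{rest}
 \langle\wspt^{0,ik}\rangle=2m\,c_1\,\epsilon_{ikl}J_l,\qquad
 \langle\wspt^{i,0k}\rangle=-2m\,c_2\,\epsilon_{ikl}J_l .
\ee
Boosting, we obtain the following matrix in spin space:
\be\label{forward}
 \langle p|\wspt^{\lambda,\mu\nu}(0)|p\rangle
 =2c_1\,p^\lambda s^{\mu\nu}+2c_2\left(p^\mu s^{\nu\lambda}+p^\nu s^{\lambda\mu}\right),
 \qquad s^{\mu\nu}(p)=L(p)^\mu_{\ i}\,L(p)^\nu_{\ k}\,\epsilon_{ikl}J_l .
\ee
By $C$ invariance, antiparticles have the same constants. The matrix $s^{\mu\nu}$ is the Frenkel spin
tensor. With $\parallel$ and $\perp$ referring to $\bp$, its components are
\be\label{scomp}
 s^{ik}=\epsilon_{ikl}\Big(\bJ_\parallel+\frac Em\,\bJ_\perp\Big)_l,\qquad
 s^{k0}=\frac1m(\bp\times\bJ)_k .
\ee

The condition $c_1=1$ means that $\wspt$ carries the whole spin of a particle at rest. The
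Belinfante pseudo-gauge has $(c_1,c_2)=(0,0)$, the completely antisymmetric canonical tensor of the
Dirac field has $(1,1)$, and the HW and GLW tensors have $(1,0)$. For any $j$, the tensor
\be\label{example}
 \wspt^{\lambda,\mu\nu}\propto\;:\!\overline{\widehat\psi}\,D(J^{\mu\nu})\,
 i\overleftrightarrow{\partial}^{\!\lambda}\,\widehat\psi\!:\,,
\ee
where $D(J^{\mu\nu})$ are the Lorentz generators of the field, is conserved by virtue of the
Klein--Gordon equation and can be normalized to $(1,0)$. Its sum over cyclic permutations of the
indices has $(1,1)$. Hence all pairs $(c_1,c_2)$ occur.

\section{Local equilibrium density operator of a polarized fluid}
\label{leq}

Maximizing the entropy at given energy, momentum, charge and spin densities on a hypersurface
$\Sigma$ by the method of Lagrange multipliers gives \cite{zubarev,BFS}
\be\label{rho}
 \wrho_{\rm LE}=\frac{\e^{-\wU}}{Z},\qquad
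 \wU=\int_\Sigma\di\Sigma_\mu\left(\wT^{\mu\nu}\beta_\nu
 -\frac12\Omega_{\lambda\nu}\wspt^{\mu,\lambda\nu}-\zeta\,\widehat j^\mu\right),
\ee
with $\beta$ the four-temperature and $\zeta$ the chemical potential divided by the temperature.
It is normally assumed that $\wU$ is bounded from below, see e.g. Ref.~\cite{BDS}. We examine this
assumption for a homogeneous fluid, that is for constant $\beta$, $\zeta$, $\Omega$ on the hyperplane
$t=0$. This case includes the polarized fluid at rest of Ref.~\cite{BFS}, and it defines the equation
of state of spin hydrodynamics. In a periodic cubic box of volume $V$,
\be\label{homog}
 \wU=\beta\cdot\wP-\zeta\wQ-\wX_\Omega,\qquad
 \wX_\Omega=\frac12\Omega_{\mu\nu}\int_V\di^3x\;\wspt^{0,\mu\nu}(0,{\bf x}).
\ee
The Hamiltonian $\wH=\wP^0$ has eigenvectors $|e\rangle$, with eigenvalues $E_e\ge0$ of finite
multiplicity. All matrix elements of $\wX_\Omega$ are finite on the space ${\cal D}$ of their finite
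linear combinations. The relevant quantity is
\be\label{chi}
 \chi(\wX)=\sum_e\frac{|\langle e|\wX|0\rangle|^2}{E_e+m},
\ee
which is the static vacuum susceptibility up to a factor 2 and an inessential shift of the
denominator.

\subsection{Vacuum susceptibility of the total spin}
\label{suscept}

Write $\wX_\Omega=\sum_n\wX_n$, where $\wX_n$ has degree $n$ in the fields. By neutrality and
covariance, $n=2,4,\dots$. Let $\widehat\phi_A$ be the Hermitian components of the field. They are
superpositions of waves $w_A(k)\e^{-ik\cdot x}/\sqrt{2EV}$ with $k^0=\pm E$, and the waves with
$k^0<0$ multiply creation operators. We use a standard property of causal free fields
\cite{weinberg}: there is a single matrix ${\cal M}(k)$, polynomial in $k^\mu$, such that the sum of
$w(k)w(k)^\dagger$ over spin and charge states equals ${\cal M}(k)$ on both mass shells, apart from a
minus sign for fermions at $k^0<0$.

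The operator $\wX_n$ is a sum of normal-ordered products with coefficients
\be
 V^{1-n/2}\;\Gamma^{A_1\dots A_n}(k_1,\dots,k_n)\prod_{i=1}^n\frac{w_{A_i}(k_i)}{\sqrt{2E_i}},
 \qquad \sum_i\bk_i=0,
\ee
where $\Gamma$ is a polynomial, symmetrized or antisymmetrized according to statistics. For every
choice of the signs of the $k_i^0$, the sum of $|\Gamma\, w\cdots w|^2$ over spin and charge states is
therefore given, up to a sign, by the same polynomial
\be
 \Pi_n=\Gamma^{A_1\dots A_n}\left(\Gamma^{B_1\dots B_n}\right)^*\prod_i{\cal M}_{A_iB_i}(k_i).
\ee
In particular, with $\Pi_n\ge0$ evaluated at $k_i^0=-E_i$,
\be\label{chisum}
 \chi(\wX_\Omega)=\sum_n n!\,V^{2-n}\sum_{\bk_1+\dots+\bk_n=0}
 \frac{\Pi_n}{\left(m+\sum_iE_i\right)\prod_i2E_i}.
\ee

Using $(k_i^0)^2=\bk_i^2+m^2$, we can reduce the polynomial to the form
\be\label{reduce}
 \Pi_n=\sum_I\pi_I(\bk_1,\dots,\bk_{n-1})\prod_{i\in I}k_i^0 ,
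\ee
with polynomials $\pi_I$. For $n>2$, $I$ runs over the subsets of $\{1,\dots,n\}$ and
Eq.~(\ref{reduce}) holds for all signs of the energies. For $n=2$ we consider only the pair terms, for
which $k_2^0=k_1^0$, and let $I$ run over the subsets of $\{1\}$.

Suppose that some $\pi_I$ is not zero, and let $d\ge0$ be the largest value of $\deg\pi_I+|I|$. Rescale
all three-momenta by a large factor $r$. Locally uniformly where no $\bk_i$ vanishes,
\be\label{leading}
 \Pi_n=r^d\sum_I(-1)^{|I|}\,\pi_I^{\rm top}\prod_{i\in I}|\bk_i|+O(r^{d-1}),
\ee
where $\pi^{\rm top}_I$ is the homogeneous part of $\pi_I$ of degree $d-|I|$. The quadratic forms
$\bk_i^2$ which occur here are irreducible, and no two are proportional. Thus no product of distinct
ones is the square of a rational function. By the theory of quadratic field extensions \cite{lang}, the
products $\prod_{i\in I}|\bk_i|$ are then linearly independent over the rational functions, and the
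leading term in Eq.~(\ref{leading}) does not vanish identically. Consequently,
\be\label{cone}
 \Pi_n\ge{\rm const}>0\quad\mbox{for all large momenta in an open cone of }\mathbb R^{3(n-1)}.
\ee
The part of this cone between the radii $r$ and $2r$ contains of order $r^{3(n-1)}$ lattice points, and
each contributes at least a constant times $r^{-n-1}$ to Eq.~(\ref{chisum}). Since
$3(n-1)-n-1=2n-4\ge0$, the sum diverges.

Suppose instead that all $\pi_I$ vanish, for every $n$. For $n>2$, $\Pi_n$ is then zero for all signs
of the energies, so $\wX_n=0$. For $n=2$ the pair terms vanish. What remains is diagonal in momentum
and is given by Eq.~(\ref{forward}):
\be\label{diag}
 \wX_\Omega=\sum_\bp\left[a^\dagger(p)A(p)a(p)+b^\dagger(p)A(p)b(p)\right],\qquad
 A(p)=\frac{c_1}2\,\Omega_{\mu\nu}s^{\mu\nu}+\frac{c_2}{E}\,\Omega_{\mu\nu}p^\mu s^{\nu0}.
\ee
Here $a$ and $b$ are the particle and antiparticle destruction operators with unit normalization, and
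spin indices are summed. This operator commutes with $\wH$. An operator with $\chi=\infty$ does not,
because it connects the vacuum to excited states. We have thus proved that {\em either $\wX_\Omega$ is
conserved and has the form (\ref{diag}), or it is not conserved and $\chi(\wX_\Omega)=\infty$.}

\subsection{Conserved total spin}
\label{cons}

Let ${\cal N}$ be the linear space of the spin potentials for which $\wX_\Omega$ is conserved. By the
above derivation, $\Omega\in{\cal N}$ if and only if, in infinite space,
$\Omega_{\mu\nu}\wspt^{0,\mu\nu}(0)$ has no matrix element between the vacuum and any state of zero
total three-momentum. Hence ${\cal N}$ is invariant under rotations and space inversion. The components
$\Omega_{ik}$ and $\Omega_{0i}$ form an axial and a polar vector, which are inequivalent irreducible
representations of $O(3)$. It follows that either all $\Omega\in{\cal N}$ have $\Omega_{ik}=0$, or
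${\cal N}$ contains all purely spatial potentials.

In the first case $\Omega_{\mu\nu}p^\mu s^{\nu0}=-\frac12E\,\Omega_{\mu\nu}s^{\mu\nu}$, so that
\be\label{Auniv}
 A(p)=\frac12(c_1-c_2)\,\Omega_{\mu\nu}s^{\mu\nu}.
\ee
In the second case, consider the local field
\be
 \widehat Y_\alpha=\varepsilon_{\alpha\rho\mu\nu}\,\partial^\rho\partial_\lambda\wspt^{\lambda,\mu\nu}.
\ee
Its matrix element between the vacuum and a state of total momentum $q$ is proportional to that of
$\varepsilon_{\alpha\rho\mu\nu}q^\rho q_\lambda\wspt^{\lambda,\mu\nu}$. In the rest frame of $q$ this
involves only $\wspt^{0,ik}$, and so it vanishes. By covariance, $\widehat Y_\alpha(x)|0\rangle=0$. We
now use the Reeh--Schlieder theorem, as in Coleman's argument on symmetries of the vacuum
\cite{coleman}: a local field which annihilates the vacuum is zero \cite{SW}. Thus
$\widehat Y_\alpha=0$.

Take the spatial components of this identity between a particle at rest and one with small momentum
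$\bk$. The energy transfer is $O(\bk^2)$, so at order $\bk^2$ only $\spt^{i,0k}$ contributes, and
Eq.~(\ref{rest}) gives
\be\label{c2zero}
 c_2\;\bk\times(\bk\times\bJ)=0 .
\ee
Therefore $c_2=0$, and Eq.~(\ref{Auniv}) holds in this case too.

Define the total Frenkel spin
\be\label{frenkel}
 \wF^{\mu\nu}=\sum_\bp\left[a^\dagger(p)s^{\mu\nu}(p)a(p)+b^\dagger(p)s^{\mu\nu}(p)b(p)\right],
\ee
which makes no reference to a pseudo-gauge. We conclude that {\em whenever $\wX_\Omega$ is conserved,
the density operator is
\be\label{unique}
 \wrho=\frac1Z\exp\left[-\beta\cdot\wP+\zeta\wQ+\frac12\omega_{\mu\nu}\wF^{\mu\nu}\right],
 \qquad\omega=(c_1-c_2)\,\Omega ,
\ee
and that if some $\Omega_{ik}\neq0$ this can only happen for $c_2=0$.}

All six components of the total spin are conserved if and only if
$\partial_\lambda\wspt^{\lambda,\mu\nu}=0$, that is, if and only if $\wT^{\mu\nu}$ is symmetric. One
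direction is Gauss' theorem, and the other follows by applying the above argument to
$\partial_\lambda\wspt^{\lambda,\mu\nu}$ in place of $\widehat Y$. By Eq.~(\ref{example}), such tensors
exist with $c_1=1$ for every spin.

The particle occupation matrix in the state (\ref{unique}) is
\be\label{occup}
 \left[\exp\left(\beta\cdot p-\zeta-\tfrac12\omega_{\mu\nu}s^{\mu\nu}(p)\right)\pm1\right]^{-1},
\ee
and $\zeta\to-\zeta$ gives that of the antiparticles, which are polarized in the same direction. Since
$s^{\mu\nu}=O(E/m)$, it decays exponentially for small enough $\omega$, and the state has finite energy.
(For bosons the exponent must also be positive, as usual.) For a fluid at rest at temperature $T$ with
$\omega_{ik}=\epsilon_{ikl}\omega_l$ and $\omega_{0i}=0$, Eq.~(\ref{scomp}) gives the range
$jT|\boldsymbol\omega|<m$, known for $j=1/2$ from Ref.~\cite{range}.

\subsection{Non-conserved total spin}
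\label{noncons}

Let $\wX$ be odd under $\Theta$, as $\wX_\Omega$ is, and suppose that
$\langle\varphi|\wX|\varphi\rangle\le c\,\langle\varphi|\wH+m|\varphi\rangle$ for all
$\varphi\in{\cal D}$. Replacing $\varphi$ with $\Theta\varphi$ gives the same bound for $-\wX$. Hence
$\wX$ is a bounded Hermitian form in the norm defined by $\wH+m$, and
\be
 |\langle\varphi|\wX|0\rangle|^2\le c^2m\,\langle\varphi|\wH+m|\varphi\rangle .
\ee
Choosing for $\varphi$ the partial sums of $\sum_e|e\rangle\langle e|\wX|0\rangle/(E_e+m)$, we find
$\chi(\wX)\le c^2m$. Therefore
\be\label{ratio}
 \chi(\wX)=\infty\quad\Longrightarrow\quad
 \sup_{\varphi\in{\cal D}}\frac{\langle\varphi|\wX|\varphi\rangle}
 {\langle\varphi|\wH+m|\varphi\rangle}=+\infty .
\ee
This step does not use the fact that the field is free. Since $\beta\cdot\wP-\zeta\wQ$ is bounded by a
multiple of $\wH$, it follows that {\em for $\Omega\notin{\cal N}$ the operator $\wU$ is unbounded from
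below, and $Z=\infty$, for all $\beta$ and $\zeta$.} In particular this happens, for every $\Omega$
with a non-zero spatial part, in every pseudo-gauge with $c_2\ne0$.

One might hope that the divergence is a constant which cancels between $\e^{-\wU}$ and $Z$. For a
bilinear tensor this can be tested, because $\wU=\sum_\bp\wU_\bp$ and the state can be defined mode by
mode. Here
\be
 \wU_\bp=\widehat K-\wR-\wR^\dagger,\qquad
 \wR^\dagger=\sum_{\sigma\tau}C_{\sigma\tau}\,a^\dagger_\sigma(\bp)\,b^\dagger_\tau(-\bp),
\ee
and $\widehat K$ preserves the number $\widehat N$ of particles at $\bp$ plus antiparticles at $-\bp$.
By Eqs.~(\ref{scomp}) and (\ref{diag}), $\pm\widehat K\le\kappa\widehat N$ with $\kappa$ a constant
multiple of $E$. Moreover, $\gamma^2\equiv\tr\,C^\dagger C$ is a constant multiple of $\Pi_2/E^2$.

Assume that $\e^{-\wU_\bp}$ is normalizable, which is automatic for fermions. Let $N$ and $S$ be the
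mean number of quanta and the entropy of this Gibbs state, and put $y=\min(1,\gamma/\kappa)$. The
Gibbs variational principle, with the trial vector
$\sqrt{1-y^2/16}\,|0\rangle+(y/4\gamma)\wR^\dagger|0\rangle$, gives
\be
 \langle\wU_\bp\rangle-S\le\frac{\kappa y^2}{8}-\frac{\gamma y}{4}\le-\frac{\gamma y}8 .
\ee
The same principle gives $S\le\kappa N+z$, where $z=\log\tr\,\e^{-\kappa\widehat N}=O(\e^{-\kappa})$.
By the Schwarz inequality, $|\langle\wR\rangle|\le\gamma\sqrt{N(2j+1+N)}$. Combining these bounds,
\be
 \frac{\gamma y}8\le2\kappa N+z+2\gamma\sqrt{N(2j+1+N)} .
\ee
We multiply by $y/\gamma$ and use $\kappa y\le\gamma$ and $2yu\le y^2/16+16u^2$, with the result
\be
 \frac{y^2}{16}\le2N+16N(2j+1+N)+\frac z\kappa .
\ee
For $\Omega\notin{\cal N}$, Eq.~(\ref{cone}) implies $y^2\ge{\rm const}/E^4$ at large momenta in an open
cone. Hence $N\ge{\rm const}/E^4$ there, and
\be\label{infinite}
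 \int\frac{\di^3p}{(2\pi)^3}\,E\,N(\bp)=\infty .
\ee
Thus, {\em even when it is defined mode by mode, the state has infinite energy density.}

\section{Entropy maximization with a spin tensor}
\label{entropy}

When the operator (\ref{rho}) does not exist, one must go back to the variational problem it was meant
to solve. We do so under assumptions which also make sense for interacting fields, with $m$ now any
fixed energy scale:
\begin{enumerate}
\item $\wH\ge0$ has a discrete spectrum of finite multiplicity, annihilates $|0\rangle$ and commutes
with the antiunitary operator $\Theta$.
\item The Hermitian charges $\wG_a$ commute with $\wH$, are bounded by multiples of $\wH+m$, and are
linearly independent of one another and of the identity. Their prescribed values $G_a$ are those of a
state of finite energy $\wrho_0=Z_0^{-1}\exp(-\sum_a\lambda_a\wG_a)$, with entropy $S_0$.
\item The remaining constrained quantities $\wX_b$ are Hermitian forms on ${\cal D}$, odd under
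$\Theta$, with finite means in $\wrho_0$. Every non-trivial real combination of them has $\chi=\infty$.
\end{enumerate}
Both sets are finite, and the prescribed values $X_b$ are arbitrary real numbers.

For any density operator $\wrho$ with $\tr(\wrho\,\wG_a)=G_a$, the relative entropy with respect to
$\wrho_0$ equals $S_0-S(\wrho)$. The quantum Pinsker inequality \cite{ohya} bounds the relative entropy
by half the squared trace distance, so that
\be\label{pinsker}
 S(\wrho)\le S_0-\frac12\,\|\wrho-\wrho_0\|_1^2 .
\ee
We now show that $S_0$ can be approached with all the constraints satisfied exactly.

Fix $\delta>0$ and consider the mixtures of $\wrho_0$ with finitely many pure states from ${\cal D}$
whose entropy exceeds $S_0-\delta$. Let ${\cal A}$ be the set of their mean values $(G',X')$. It is
convex, because the entropy is concave. If $(G,X)\notin{\cal A}$, the separation theorem provides
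$(u,v)\ne(0,0)$ such that
\be\label{separ}
 u\cdot(G'-G)+v\cdot(X'-X)\le0\qquad\mbox{for all }(G',X')\in{\cal A}.
\ee
Choose $0<\eta_0<1$ with $\eta_0S_0<\delta$. For any unit vector $\varphi\in{\cal D}$, the state
\be
 (1-\eta)\,\wrho_0+\eta\,|\varphi\rangle\langle\varphi|,\qquad
 \eta=\frac{\eta_0\,m}{\langle\varphi|\wH+m|\varphi\rangle}\le\eta_0 ,
\ee
has entropy at least $(1-\eta)S_0>S_0-\delta$, so its mean values lie in ${\cal A}$. As $\varphi$
varies, $G'$ stays bounded. If $v\neq0$, Eq.~(\ref{ratio}) shows that $v\cdot X'$ can be made
arbitrarily large, contradicting Eq.~(\ref{separ}). Hence $v=0$ and $u\ne0$. The operator $u\cdot\wG$
has a basis of eigenvectors in ${\cal D}$ and is not a multiple of the identity. As $\wrho_0$ gives
positive weight to each eigenvector, some eigenvalue exceeds the mean $u\cdot G$. Taking that
eigenvector as $\varphi$ again contradicts Eq.~(\ref{separ}). Therefore $(G,X)\in{\cal A}$.

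Together with Eq.~(\ref{pinsker}), this proves that {\em the supremum of the entropy is $S_0$ whatever
the values $X_b$, and every maximizing sequence converges in trace norm to $\wrho_0$.} The supremum is
attained only if the $X_b$ are the mean values in $\wrho_0$. The same phenomenon is known in classical
probability, where fixing a third moment does not lower the largest entropy compatible with a given
mean and variance \cite{cover}.

For the free field, we take as $\wG_a$ an independent set among $\wP^\mu$, $\wQ$ and the $\wX_\Omega$
with $\Omega\in{\cal N}$. The $\wX_b$ correspond to a basis of a complement of ${\cal N}$. The
assumptions hold by Sec.~\ref{leq} whenever the conserved data are those of a state with exponentially
decaying occupation numbers (\ref{occup}); the means of the $\wX_b$ are then finite by Wick's theorem.
Hence {\em in every local pseudo-gauge the limit of entropy maximization is a state (\ref{unique}), with
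$\omega\in{\cal N}$.} If $c_1=c_2$, then $\omega=0$. All conserved spin tensors with $c_1\neq0$ impose
equivalent constraints, and give the same state.

\subsection{The canonical spin tensor of the Dirac field}

The mechanism can be seen explicitly, and in infinite volume, for the neutral fluid at rest of
Ref.~\cite{BFS}. Take $\Omega_{12}=\Omega$ and set $h=T\Omega/2$. Then $T\wU$ is the second quantization
of $\boldsymbol\alpha\cdot\bp+\gamma^0m-h\Sigma_3$, where $\Sigma_3/2$ is the Dirac spin matrix. The
matrix $\Sigma_3$ commutes with $\alpha_3p_z+\gamma^0m$, and both anticommute with
$\alpha_1p_x+\alpha_2p_y$. The eigenvalues are therefore $\pm E_+$ and $\pm E_-$, as for a constant
axial background \cite{colladay}:
\be
 E_\pm^2=p_T^2+(M\pm h)^2,\qquad M=\sqrt{m^2+p_z^2},\qquad p_T^2=p_x^2+p_y^2 .
\ee
By the Hellmann--Feynman theorem, the energy of a mode above the vacuum is
$2E-\sum_\pm(E_\pm-h\,\partial_hE_\pm)\tanh(E_\pm/2T)$. The number of quanta, half of which are
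particles, is thus
\be\label{tail}
 N(\bp)=2-\sum_\pm\frac{E^2\pm hM}{E\,E_\pm}\tanh\frac{E_\pm}{2T}
 \;\simeq\;\frac{T^2\Omega^2}{4}\,\frac{p_T^2}{E^4}\qquad(|\bp|\to\infty),
\ee
where we used $(E^2\pm hM)^2=E^2E_\pm^2-h^2p_T^2$. The spectrum has a power tail, and the energy density
diverges quadratically.

With a cutoff $|\bp|<\Lambda$ the spin density is
\be\label{spindens}
 \spt^{0,12}=\frac12\int\frac{\di^3p}{(2\pi)^3}\sum_\pm\frac{\partial E_\pm}{\partial h}
 \tanh\frac{E_\pm}{2T}=h\left[\frac{\Lambda^2}{6\pi^2}+O(\log\Lambda)\right],
\ee
uniformly for bounded $h$, because $\sum_\pm\partial_hE_\pm=2hp_T^2/E^3+O(h^3/E^3)$. It increases with
$h$ by convexity of $\log Z$. At fixed $T$ and fixed spin density, the spin potential and the excess
energy density are then
\be
 \Omega\simeq\frac{12\pi^2\,\spt^{0,12}}{T\Lambda^2},\qquad
 \Delta T^{00}\simeq\frac{6\pi^2\,(\spt^{0,12})^2}{\Lambda^2}.
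\ee
The prescribed spin is stored in a slight deformation of the Dirac sea at momenta of order $\Lambda$, at
vanishing cost. The polarization of particles with any fixed momentum tends to zero like $\Lambda^{-2}$.

\subsection{Discussion}

The argument of Ref.~\cite{BFS} that a slowly relaxing polarization calls for a new thermodynamic
variable is not affected by these results. What they show is that constraining the canonical spin
density does not provide such a variable, whereas all conserved spin tensors with $c_1\ne0$ provide the
same one.

For interacting fields, the result of this section is conditional on the three assumptions above. In
QCD the canonical quark spin density is proportional to the spatial axial current. By asymptotic freedom
its spectral function grows like the free one, which gives $\chi=\infty$; this is a perturbative input,
not a theorem. An exactly conserved total spin, on the other hand, is not expected in an interacting
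theory \cite{CM,hoyos}. There the state (\ref{unique}) can only be an approximation, suited to a dilute
gas.

Ultraviolet problems of sharp-time operators are known in other contexts. They occur for the Dirac field
in an external vector potential \cite{ruij} and for non-conserved integrals of the stress-energy tensor
\cite{helfer}. They also occur for the boost-invariant fluid \cite{rindori}, where they are handled by
subtracting the mean values in the ground state of $\wU$. Divergences due to gradients of $\beta$ are
present in the Belinfante pseudo-gauge too, and we make no claim of finite energy for inhomogeneous
states. They disappear with the gradients, however, while (\ref{infinite}) is present in a homogeneous
fluid. Nor does a subtraction remove the particles in the tail (\ref{tail}): the dynamics does not
contain $\Omega$, so the observed particles are those defined by $\wH$.

One can instead change the variational problem and constrain the long-time average of the total spin,
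which is in general no longer the integral of a local density. For a bilinear tensor this deletes the
pair terms and leaves Eq.~(\ref{diag}). The pseudo-gauge then enters only through $c_1$ and $c_2$, to all
orders in $\Omega$. For $\Omega_{ik}=\epsilon_{ikl}\Omega_l$ and $\Omega_{0i}=0$, Eq.~(\ref{scomp}) gives
\be\label{Arest}
 A(p)=c_1\,\boldsymbol\Omega\cdot\bJ_\parallel
 +\left[(c_1-c_2)\frac Em+c_2\frac mE\right]\boldsymbol\Omega\cdot\bJ_\perp .
\ee

\section{Polarization in relativistic heavy-ion collisions}
\label{polar}

At freeze-out, hadrons are described by free fields on a hypersurface $\Sigma$ with slowly varying
$\beta$, $\zeta$ and $\Omega$. In this section we take an arbitrary bilinear spin tensor and work to first
order in the usual gradient expansion, with $\Omega$ counted as first order. Unlike those of the previous
sections, the results hold in the sense of this expansion.

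Integrating Eq.~(\ref{pg}) by parts and dropping the boundary term, one has $\wU=\wU_B+\widehat B$
\cite{BFS}, where $\wU_B$ is the Belinfante exponent and
\be\label{B}
 \widehat B=\int_\Sigma\di\Sigma_\mu\left(-\frac12\bar\Omega_{\lambda\nu}\wspt^{\mu,\lambda\nu}
 +\xi_{\lambda\nu}\wspt^{\lambda,\mu\nu}\right),\qquad\bar\Omega=\Omega-\varpi .
\ee
Here $\varpi_{\lambda\nu}=\frac12(\partial_\nu\beta_\lambda-\partial_\lambda\beta_\nu)$ is the thermal
vorticity and $\xi_{\lambda\nu}=\frac12(\partial_\nu\beta_\lambda+\partial_\lambda\beta_\nu)$ is the
thermal shear. All single-particle observables follow from the mean value $W(p)$ of the matrix
$\widehat W_{\sigma\sigma'}(p)=a^\dagger_{\sigma'}(p)a_\sigma(p)/[2(2\pi)^3]$. The operators are now
covariantly normalized, so that $\tr\,W=E\,\di N/\di^3p$. Linear response gives
\be
 W(p)-W_B(p)=-\int_0^1\di z\,\big\langle\e^{z\wU_B}\widehat B\,\e^{-z\wU_B}\;\widehat W(p)\big\rangle_c ,
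\ee
where the connected correlator is taken in the Belinfante state.

The coefficients in $\widehat B$ are already of first order. The correlator of $\wspt(x)$ with
$\widehat W$ can therefore be evaluated in the homogeneous equilibrium state with parameters $\beta(x)$
and $\zeta(x)$. This state commutes with $\widehat W(p)$, so $z$ drops out, and Wick's theorem gives
\be
 \big\langle\wspt^{\lambda,\mu\nu}(x)\,\widehat W(p)\big\rangle_c
 =\frac{f(1\mp f)}{2(2\pi)^3}\,\langle p|\wspt^{\lambda,\mu\nu}(0)|p\rangle,\qquad
 f=\frac1{\e^{\beta(x)\cdot p-\zeta(x)}\pm1}.
\ee
Only the forward matrix element enters, and the pair terms do not contribute. Inserting
Eq.~(\ref{forward}), we obtain
\be\label{master}
 W-W_B=\frac1{(2\pi)^3}\int_\Sigma\di\Sigma_\mu\,f(1\mp f)
 \left\{\frac{c_1}2\,p^\mu\bar\Omega_{\lambda\nu}s^{\lambda\nu}
 -p^\lambda\left[c_2\bar\Omega_{\lambda\nu}+(c_1-c_2)\xi_{\lambda\nu}\right]s^{\mu\nu}\right\}.
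\ee
The mean spin vector is $S^\alpha=\tr(Ws^\alpha)/\tr\,W$, with $s^\alpha=L(p)^\alpha_{\ i}J_i$. From
$\tr(s^\alpha s^{\mu\nu})=-j(j+1)(2j+1)\,\varepsilon^{\alpha\mu\nu\rho}p_\rho/3m$, which is immediate in
the rest frame, it follows that
\be\label{spinvec}
 S^\alpha-S^\alpha_B=-\frac{j(j+1)}{3m}\,\varepsilon^{\alpha\mu\nu\rho}p_\rho\,
 \frac{\int_\Sigma f(1\mp f)\left\{\frac12c_1\,\di\Sigma\cdot p\;\bar\Omega_{\mu\nu}
 -\di\Sigma_\mu\,p^\lambda\left[c_2\bar\Omega_{\lambda\nu}+(c_1-c_2)\xi_{\lambda\nu}\right]\right\}}
 {\int_\Sigma\di\Sigma\cdot p\;f}.
\ee
For $j=1/2$ on a hyperplane, this reproduces the behaviour found in Ref.~\cite{buzz}. The canonical tensor
adds only terms in $\Omega-\varpi$. The HW and GLW tensors replace $\varpi$ with $\Omega$ and cancel the
shear-induced polarization of Refs.~\cite{shear}.

We have compared pseudo-gauges at equal $\beta$ and $\zeta$, whereas the matching conditions could make
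these fields differ \cite{BFS}. At first order they do not. The homogeneous state with $\Omega=0$ is
invariant under $\Theta$, so $\langle\wspt\rangle=0$ for all $\beta$ and $\zeta$. Hence
$\langle\wT-\wT_B\rangle$, a derivative of $\langle\wspt\rangle$, is of second order. The first-order
change of the energy, momentum and charge densities caused by $\widehat B$ is given by the correlators of
$\wspt$ with $\wP$ and $\wQ$. These are derivatives of $\langle\wspt\rangle$ with respect to $\beta$ and
$\zeta$, and they vanish too.

Equation~(\ref{master}) has the following consequences at first order, for every spin:
\begin{enumerate}
\item Two bilinear pseudo-gauges give the same $W(p)$ for all $\beta$, $\zeta$, $\Omega$ if and only if
they have the same $c_1$ and $c_2$. Necessity is seen from a fluid at rest, where $W-W_B$ is proportional
to the matrix (\ref{Arest}).
\item The momentum spectrum and all tensor polarizations, including spin alignment, do not depend on the
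pseudo-gauge, because $W-W_B$ is linear in $\bJ$.
\item On a hyperplane $t={\rm const}$ the term with $\di\Sigma_\mu$ drops out of $S^0$. The mean helicity
is thus the same for all tensors with $c_1=1$.
\item If $c_1=1$ and the fluid at rest has finite energy for some non-zero spatial $\Omega$, then $c_2=0$
by Eqs.~(\ref{infinite}) and (\ref{c2zero}). All such tensors give the same polarization, namely
Eq.~(\ref{spinvec}) with $(c_1,c_2)=(1,0)$.
\end{enumerate}

\section{Conclusions}
\label{conclu}

We have determined how the local equilibrium state of a homogeneous polarized fluid depends on the spin
tensor, for all local pseudo-gauges of a free massive field of any spin. A conserved total spin is always
a multiple of the Frenkel spin. A non-conserved one has an infinite vacuum susceptibility, admits no spin
potential, and drops out of entropy maximization. Within this class of theories, the question raised in
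Ref.~\cite{BFS} thus has a theoretical answer: there are infinitely many spin tensors but only one family
of polarized states, and the canonical tensor of the Dirac field does not produce it. For that tensor, the
absence of an independent spin potential, obtained in Refs.~\cite{BH,hoyos} from an invariance
requirement, follows for a homogeneous fluid from the entropy principle alone.

At first order in the gradients, the freedom in a bilinear spin tensor reduces to two numbers. They are
fixed to the HW and GLW values if the tensor is to carry the spin of the particles and describe a polarized
fluid at rest. The remaining choice is between this description and the Belinfante one, which has no spin
variable, and it depends on how fast spin relaxes. That question is not addressed here, nor are higher
orders in the gradients, where off-forward matrix elements of the spin tensor enter.

\end{document}
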